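\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Finite-time extinction for Hamilton-Jacobi equations]{Finite-time extinction for Hamilton-Jacobi equations and the failure of backward uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse problem for $\partial_tu+H(D_xu)=0$ without convexity assumptions on $H$. For a smooth strictly convex Hamiltonian, a viscosity solution that is constant at some time was constant from the start. We show that no finite amount of smoothness can replace convexity in this statement. For $n\geq 3$ and $1<\beta<n/2$ we construct $H\in C^\beta(\R^n)$ and a nonconstant periodic solution that vanishes identically at a finite time. Thus backward uniqueness fails for a $C^2$ Hamiltonian in dimension five, and for a $C^k$ Hamiltonian in dimension $2k+1$. If $H$ may depend on time, a $C^2$ example exists in dimension three. The solution halves its periods infinitely many times, and the total variation of its gradient is unbounded. Conversely, for $C^2$ Hamiltonians we prove that extinction is impossible among solutions whose gradient has bounded variation.
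\end{abstract}

\maketitle

\section{Introduction}

We consider viscosity solutions \cite{CL} of the Cauchy problem
\begin{equation}\label{HJ}
\left\{\begin{array}{ll}
\partial_t u+H(D_xu)=0, & \text{in } (0,T)\times\R^n,\\
u(0,\cdot)=u_0\in\Lip(\R^n),&
\end{array}\right.
\end{equation}
and we write $u(t,\cdot)=S^H_tu_0$. Given a target $u_T$, the inverse problem asks for a description of
$$
I_T(u_T):=\{u_0\in\Lip(\R^n)\,;\ S_T^Hu_0=u_T\}.
$$

Esteve and Zuazua \cite{EZ} solved this problem under the hypotheses
\begin{equation}\label{CondH}
H\in C^2(\R^n),\qquad H_{pp}>0,\qquad H(p)/|p|\to+\infty\ \text{ as } |p|\to\infty .
\end{equation}
When it is not empty, $I_T(u_T)$ is a convex cone whose vertex is its smallest element. All its elements agree at the feet of the backward characteristics issued from the points where $u_T$ is differentiable \cite[Theorem 2.3]{EZ}. Information is therefore lost only behind the singularities of the target. In particular, $I_T(0)$ consists of one constant function. Related results cover the one-dimensional case \cite{CP}, space-dependent Hamiltonians \cite{CPS} and nonsmooth convex Hamiltonians \cite{EZ2}. The link between reversibility and regularity was studied in \cite{BCJS}, and the persistence of singularities in \cite{CCF}.

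Much less is known for nonconvex Hamiltonians, such as those of differential games. Shocks can then emit characteristics, and solutions need not be semiconcave; see \cite{Ev}, and \cite{ADM} for attainable profiles in one dimension. The first question about the inverse problem concerns the simplest target:
\begin{quote}
\emph{If $H$ is smooth and a solution of \eqref{HJ} vanishes at time $T$, must it be constant in space at all earlier times?}
\end{quote}
There are good reasons to expect so. When $H\in C^2$, the characteristics issued from the zero target are parallel and never focus. Backward uniqueness also holds for the viscous approximations of \eqref{HJ}, by the classical parabolic theory \cite{BT}.

We show that the answer is negative for every finite order of smoothness, in sufficiently high dimension. To our knowledge, no example was known even with a $C^1$ Hamiltonian. The construction has three steps.
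\begin{enumerate}
\item With the help of one auxiliary variable, four smooth Hamiltonians applied in succession perform exactly the operation $w\mapsto\max\{w,w(\cdot-\xi)\}$. This halves the period of a sawtooth function without reducing its slope.
\item A second auxiliary variable serves as a clock. Its slope drops abruptly at prescribed times. In this way one autonomous Hamiltonian reproduces exactly a finite list of small Hamiltonians, one after the other.
\item The two auxiliary roles rotate among the $n$ variables. The amplitude of the solution then decays almost like the power $n/2$ of its gradient, and this determines the regularity of $H$ at the origin.
\end{enumerate}

Halving a period on each of a summable sequence of time intervals is the scheme of the counterexamples of Aizenman \cite{Aiz} and Depauw \cite{Dep} for linear transport. There the fine scales are built into a rough vector field. Here the equation is translation invariant, and the solution has to produce them. Compositions of convex and concave Hopf-Lax operators are familiar from the Lasry-Lions regularization \cite{LL} and from mathematical morphology \cite{AGLM}.

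Section \ref{Sec Results} contains the statements, and Section \ref{Sec Examples} shows the mechanisms on piecewise affine examples. The three steps above are carried out in Sections \ref{Sec Halving}, \ref{Sec Clock} and \ref{Sec Cascade}. Section \ref{Sec BV} proves backward uniqueness for solutions with $BV$ gradient, and Section \ref{Sec Conclusions} lists what remains open.

\section{Main results}\label{Sec Results}

\subsection{Extinction in finite time}
For $\beta=k+\alpha$ with $k\in\mathbb N$ and $0\le\alpha<1$, we write $C^\beta$ for $C^{k,\alpha}$.

\begin{theorem}\label{Thm main}
Let $n\geq3$, $1<\beta<n/2$ and $T>0$. There exist a compactly supported Hamiltonian
$$
H\in C^\beta(\R^n)\cap C^\infty(\R^n\setminus\{0\}),\qquad H(0)=0,\quad H_p(0)=0,
$$
and a periodic, piecewise affine function $u_0$ such that $S_t^Hu_0$ is nonconstant for $0\le t<T$ and
$$
S_T^Hu_0\equiv0 .
$$
If $\beta\geq2$, the total variation of $D_xS^H_tu_0$ over a period cell is unbounded as $t\to T$.
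\end{theorem}

In particular, $H$ can be of class $C^k$ as soon as $n\geq2k+1$. The last assertion shows that, for $C^2$ Hamiltonians in dimension $n\ge5$, there is no $BV$ estimate for the gradient that is locally uniform in time.

When the Hamiltonian may depend on time, the clock is not needed and the exponent doubles.

\begin{theorem}\label{Thm time}
Let $n\geq2$ and $1<\beta<n$. There exist a compactly supported $H\in C^\beta(\R\times\R^n)$ with $H(t,0)=0$, and a nonconstant periodic Lipschitz viscosity solution of $\partial_tu+H(t,D_xu)=0$ that vanishes identically after a finite time.
\end{theorem}

\subsection{Consequences for the inverse problem}
Each of the structural properties recalled in the introduction fails for the zero target.

\begin{corollary}\label{Cor structure}
For the Hamiltonian constructed in Theorem \ref{Thm main} and every $T>0$:
\begin{enumerate}
\item there is no point of $\R^n$ at which all the elements of $I_T(0)$ agree;
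\item $I_T(0)$ has no smallest element;
\item $I_T(0)$ is not convex.
\end{enumerate}
\end{corollary}

It is enough to give up convexity on an arbitrarily small ball.

\begin{corollary}\label{Cor perturbation}
Let $n\geq5$, let $H_0$ satisfy \eqref{CondH} and let $\rho>0$. There is $\tilde H\in C^2(\R^n)$, equal to $H_0$ for $|p|\geq\rho$ and with $\|\tilde H-H_0\|_{C^1}\le\rho$, for which $I_T(0)$ contains nonconstant functions for every $T>0$.
\end{corollary}

\subsection{Backward uniqueness for solutions with $BV$ gradient}
The growth of the total variation in Theorem \ref{Thm main} cannot be avoided. The next result needs no convexity and holds in any dimension.

\begin{theorem}\label{Thm BV}
Let $H\in C^2(\R^n)$ and let $u$ be the viscosity solution of \eqref{HJ}. Assume that $D_xu\in BV((0,T)\times\Omega)$ for every ball $\Omega$. If $u(T,\cdot)\equiv0$, then $u(t,x)=(T-t)H(0)$.
\end{theorem}

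\section{Examples}\label{Sec Examples}

Throughout the paper, $d_\ell(y):=\dist(y,2\ell\Z)$. The examples below are not used in the proofs.

\begin{example}[Extinction caused by a corner]
Let $n=1$ and $u_0=d_1$. For $H(p)=|p|$ the solution is $(d_1-t)_+$, which vanishes at $t=1$. For $H(p)=p^2/2$ it equals $d_1^2/(2t)$ when $t\geq1$. With a smooth Hamiltonian the decay slows down as the slope decreases. To reach zero in finite time, we will make the period shrink faster than the slope.
\end{example}

\begin{example}[Halving a period]
Let $u_0(x,y)=w(x)+|y|$ on $\R^2$, with $|w'|\le1$, and let $H(p,q)=\min\{0,p-2q\}$. Then
$$
u=\max_{0\le\alpha\le1}\big[w(x-\alpha t)+|y+2\alpha t|\big]=\max\big\{w(x)+|y|,\ w(x-t)+|y+2t|\big\}.
$$
The kink in $y$ forces the maximum to the endpoints $\alpha=0,1$. If $w$ has period $2$, then $u(1,x,-1)=\max\{w(x),w(x-1)\}+1$ has period $1$. Almost everywhere $\partial_yu=\pm1$, so the gradient avoids the corner of $H$. This will allow us to smooth $H$.
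\end{example}

\begin{example}[One tick of a clock]
Let $0<m<a$, $H(q)=(|q|-m)_+$ and $u_0=a\,d_\ell$. Then $u=\max\{m\,d_\ell,\ a\,d_\ell-(a-m)t\}$. The slope at the maxima drops from $a$ to $m$ exactly at $t=\ell$. Until then, $u$ does not change if $H$ is modified on $(-m,m)$ with values in $[0,a-m]$. This interval is free to encode what happens next.
\end{example}

\section{Sawtooth profiles and period halving}\label{Sec Halving}

\subsection{Erosions and dilations}
A \emph{box} is a product of compact intervals centred at $0$. We write $(w\oplus\phi)(x,y)=w(x)+\phi(y)$. We use the following standard facts, valid for continuous Hamiltonians and Lipschitz data \cite{CL,Bar,ABI}.
\begin{itemize}
\item[(S1)] $S_t^H$ is an order preserving semigroup that commutes with translations and with the addition of constants. Lipschitz subsolutions stay below solutions. If $Du_0$ lies a.e.\ in a box $B$, so does $DS^H_tu_0$. If moreover $H\le H'$ on $B$, then $S_t^Hu_0\geq S_t^{H'}u_0$. In particular, only the values of $H$ on $B$ matter.
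\item[(S2)] If $H(p,q)=F(p)+h(q)$, then $S_t^H(w\oplus\phi)=S^F_tw\oplus S^h_t\phi$.
\item[(S3)] $S^{aH}_t=S^H_{at}$ for $a>0$, and $S_t^H(-u_0)=-S_t^{\check H}u_0$ with $\check H(p)=-H(-p)$.
\item[(S4)] If $H$ is convex, then $S_t^Hu_0(X)=\min_Y[u_0(X-Y)+(tH)^*(Y)]$, where $^*$ denotes the Legendre transform.
\end{itemize}
By (S3), each statement below has a \emph{mirror version}, obtained by changing $u$ into $-u$.

\begin{definition}
Let $\ell>0$ and $0<m\le b$. The class $\cS(\ell;m,b)$ consists of the functions $\phi(y)=\varphi(d_\ell(y-y_0))$, where $y_0\in\R$ and $\varphi$ is Lipschitz on $[0,\ell]$ with $m\le\varphi'\le b$ a.e. The minimum points of $\phi$ are its \emph{valleys}, and the maximum points are its \emph{ridges}.

For $m<b$ and $v>0$, a \emph{ramp of type} $(m,b,v)$ is an even convex function $e\in C^\infty(\R)$ with $e=0$ on $[-m,m]$ and $e'=v$ on $[b,\infty)$.
\end{definition}

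The class $\cS(\ell;m,b)$ is invariant under $\phi\mapsto-\phi$ and under the addition of constants. A ramp satisfies $0\le e(q)\le v|q|$. If $v\tau=\ell$, the even function $\varphi=(\tau e)^*$ is finite exactly on $[-\ell,\ell]$, and
\begin{equation}\label{conj}
\varphi(r)=\max_{m\le q\le b}\,[qr-\tau e(q)]\qquad(0\le r\le\ell).
\end{equation}
Hence $\varphi(0)=0$ and $m\le\varphi'\le b$ on $(0,\ell)$.

\begin{lemma}\label{Lem reset}
Let $e$ be a ramp of type $(m,b,\ell/\tau)$, regarded as a Hamiltonian in $(x,y)$ that depends only on $q=\partial_yu$. If $u(x,y)\geq w(x)+b\,d_\ell(y)$, with equality for $y\in2\ell\Z$, then
$$
S^e_\tau u=w\oplus(\varphi\circ d_\ell),\qquad \varphi=(\tau e)^*,\qquad\varphi\circ d_\ell\in\cS(\ell;m,b).
$$
\end{lemma}

\begin{proof}
By (S4), $S_\tau^eu(x,y)=\min_{|r|\le\ell}[u(x,y-r)+\varphi(r)]$. Choosing $y-r\in2\ell\Z$ gives the upper bound. For the lower bound, $d_\ell(y)\le|r|+d_\ell(y-r)$ and $0\le\varphi'\le b$ give $\varphi(d_\ell(y))\le\varphi(r)+b\,d_\ell(y-r)$.
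\end{proof}

\subsection{The halving operation}
Let $x\in\R^\nu$ and $y\in\R$, with dual variables $p$ and $q$.

\begin{proposition}\label{Prop halving}
Let $B\subset\R^\nu$ be a box, let $\ell,\delta>0$ and $m>8\delta$, and let $\xi\in\R^\nu$ satisfy $|\xi\cdot p|\le\ell\delta/28$ for $p\in B$. There are $F_1,\dots,F_4\in C^\infty(\R^{\nu+1})$, with $|F_i(p,q)|\le|\xi\cdot p|+\ell|q|$, that have the following property. If $Dw\in B$ a.e.\ and $\phi\in\cS(\ell;m,b)$ for some $b\ge m$, then
$$
S_1^{F_4}S_1^{F_3}S_1^{F_2}S_1^{F_1}(w\oplus\phi)=\max\{w,w(\cdot-\xi)\}\oplus\tilde\phi,\qquad\tilde\phi\in\cS(\ell;m-8\delta,m).
$$
\end{proposition}

\begin{proof}
We may assume that $\phi$ has a valley at $0$ and that $\phi(0)=0$. Set
$$
L=\ell/28,\qquad m_0=m-6\delta,\qquad q_*=m-3\delta .
$$

\textit{Step 1: creating a kink.}
Let $F_1(q)$ be the sum of two ramps, of types $(m_0,m-5\delta,\ell/2)$ and $(m-\delta,m,\ell/2)$. It is a ramp of type $(m_0,m,\ell)$. By Lemma \ref{Lem reset}, the result is $u_1=w\oplus(\varphi\circ d_\ell)$, where $\varphi=F_1^*$ is convex and
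\begin{equation}\label{kink}
m_0\le\varphi'\le q_*-2\delta\ \text{ on }(0,\ell/2),\qquad q_*+2\delta\le\varphi'\le m\ \text{ on }(\ell/2,\ell).
\end{equation}
By continuity there is $y_*\in(\ell/2-L,\ell/2)$ such that $\varphi(y_*+L)-\varphi(y_*)=Lq_*$. Put
$$
W(x)=\max\{w(x),w(x-\xi)\}+\varphi(y_*).
$$

\textit{Step 2: producing two copies of $w$.}
Take a smooth function $\chi$ with $\chi=0$ on $[0,m-2\delta]$, $\chi=1$ on $[m-\delta,\infty)$ and $0\le\chi'\le2/\delta$. Define
$$
\Lambda(p,q)=\xi\cdot p-L(|q|-q_*),\qquad F_2(p,q)=\chi(|q|)\Lambda(p,q).
$$
Since $|\xi\cdot p|\le L\delta$ on $B$, we have on $B\times\R$
\begin{equation}\label{F2}
\min\{0,\Lambda\}\le F_2\le0,\qquad|\partial_qF_2|\le7L=\ell/4 .
\end{equation}
The function $u_2=S_1^{F_2}u_1$ is even and $2\ell$-periodic in $y$. We claim that
\begin{align}
u_2(x,y)&\le W(x)-m_0(y_*-y)&&\text{for }0\le y\le y_*,\label{up}\\
u_2(x,y)&\geq W(x)+m_0(y-y_*)&&\text{for }y_*\le y\le\ell.\label{low}
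\end{align}

The Hamiltonian $\min\{0,\Lambda\}$ is the minimum of the affine functions $\alpha\,\xi\cdot p-\sigma Lq+\alpha Lq_*$ over $|\sigma|\le\alpha\le1$. By \eqref{F2}, (S1) and the mirror version of (S4), for $0\le y\le y_*$,
$$
u_2(x,y)\le\max_{0\le\alpha\le1}\big[w(x-\alpha\xi)+\varphi(y+\alpha L)-\alpha Lq_*\big].
$$
The first term is $L\delta$-Lipschitz in $\alpha$. By \eqref{kink}, the bracket therefore decreases in $\alpha$ while $y+\alpha L<\ell/2$, and increases afterwards. Its maximum is attained at an endpoint, so that
$$
u_2(x,y)\le\max\big\{w(x)+\varphi(y),\ w(x-\xi)+\varphi(y+L)-Lq_*\big\}.
$$
The right-hand side equals $W(x)$ at $y=y_*$ and has slope at least $m_0$ in $y$. This proves \eqref{up}.

Since $F_2\le0$, we have $u_2\geq w(x)+\varphi(y)$ for $0\le y\le\ell$. To prove \eqref{low}, it remains to show that
\begin{equation}\label{second copy}
u_2(x,y)\geq w(x-\xi)+\varphi(y_*)+m_0(y-y_*)\qquad(y_*\le y\le\ell).
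\end{equation}
Let $q_1\in[m-\delta,m]$ be a subgradient of $\varphi$ at $y_*+L$. The function
$$
U(t,x,y)=w(x-t\xi)+\varphi(y_*+L)+q_1(y+tL-y_*-L)-tLq_*
$$
is a viscosity solution for $F_2$, because $F_2(p,q_1)=\Lambda(p,q_1)$ is affine in $p$. By convexity of $\varphi$, $U(0,\cdot)\le u_1$ for $0\le y\le\ell$. By \eqref{F2}, the speed of propagation in $y$ is at most $\ell/4$. Explicitly, for $y'\in[\ell/4,3\ell/4]$ and $C$ large, $U-C(|y-y'|-(1-t)\ell/4)_+$ is a subsolution lying below $u_1$ at $t=0$. Hence
$$
u_2(x,y)\geq U(1,x,y)=w(x-\xi)+\varphi(y_*)+q_1(y-y_*)\qquad(\ell/4\le y\le3\ell/4),
$$
which gives \eqref{second copy} for $y\le3\ell/4$. For $y\geq3\ell/4$, \eqref{kink} gives $\varphi(y)\geq\varphi(y_*)+m_0(y-y_*)+5\delta\ell/4$. Then \eqref{second copy} follows from $u_2\geq w(x)+\varphi(y)$ and $w(x)\geq w(x-\xi)-L\delta$.

\textit{Step 3: moving the line $y=y_*$ to the ridge.}
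Let $\lambda=\ell-y_*$, let $F_3(q)$ be a ramp of type $(m_0-\delta,m_0,\lambda)$, and let $\psi=F_3^*$. Then
$$
u_3(x,y):=S_1^{F_3}u_2(x,y)=\min_{|r|\le\lambda}[u_2(x,y-r)+\psi(r)].
$$
By \eqref{low} and the symmetry of $u_2$ about $y=\ell$, we have $u_2(x,\ell-r)\geq W(x)+m_0(\lambda-|r|)$. Also $\psi(r)\geq\psi(\lambda)-m_0(\lambda-|r|)$. Thus $u_3(x,\ell)\geq W(x)+\psi(\lambda)$. For $0\le y\le\ell$, the choice $r=\min\{y,\lambda\}$ and \eqref{up} give
$$
u_3(x,y)\le W(x)+\psi(\lambda)-(m_0-\delta)(\ell-y),
$$
and equality holds at $y=\ell$.

\textit{Step 4: separating the variables.}
Let $-F_4(q)$ be a ramp of type $(m_0-2\delta,m_0-\delta,\ell)$. Since $u_3$ is even and $2\ell$-periodic in $y$, the mirror version of Lemma \ref{Lem reset} applies at the ridges $\ell+2\ell\Z$. It gives the stated form of $S_1^{F_4}u_3$. The bounds on the $F_i$ are clear from their definitions.
\end{proof}

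We call the auxiliary variable $y$ the \emph{mixer}. In the next statement it has index $0$.

\begin{proposition}\label{Prop refine}
Let $\nu,K\geq1$ be integers, $Q=\nu K$ and $N=2^K$. For $0\le i\le\nu$, let $\ell_i,g_i,g_i'>0$ satisfy $g_i'\le g_i/4$, and assume that
$$
1000\,Q\,\ell_ig_i\le\ell_0g_0\qquad(i\geq1).
$$
Set $\ell_0'=\ell_0$ and $\ell_i'=\ell_i/N$ for $i\geq1$. There are $4Q+1$ smooth Hamiltonians on $\R^{\nu+1}$, each bounded in absolute value by $\sum_i\ell_i|p_i|$, whose unit-time flows, applied in succession, map every sum $\sum_i\phi_i(x_i)$ with $\phi_i\in\cS(\ell_i;g_i,2g_i)$ to a sum $\sum_i\tilde\phi_i(x_i)$ with $\tilde\phi_i\in\cS(\ell_i';g_i',2g_i')$.
\end{proposition}

\begin{proof}
If $\phi=\varphi\circ d_\ell\in\cS(\ell;m,b)$, then
$$
\max\{\phi(x),\phi(x-\ell)\}=\varphi\big(\ell/2+d_{\ell/2}(x-\ell/2)\big),
$$
which belongs to $\cS(\ell/2;m,b)$. Apply Proposition \ref{Prop halving} $K$ times for each $i\geq1$, with $\delta=g_0/(16Q)$ and with $\xi$ the current half-period in the direction $x_i$. This is allowed because $2\ell_ig_i\le\ell_0\delta/28$. The lower bound for the slope of the mixer decreases by $8\delta$ each time, so it stays at least $g_0/2$.

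After these $4Q$ steps, the $i$-th profile has half-period $\ell_i'$ and slope at least $2g_i'$. The last Hamiltonian is $\sum_ie_i(p_i)$, where $e_i$ is a ramp of type $(g_i',2g_i',\ell_i')$. We conclude by (S2) and Lemma \ref{Lem reset}.
\end{proof}

\section{Construction of a clock}\label{Sec Clock}

In this section the variables are $(x,z)\in\R^\nu\times\R$, with dual variables $(p,q)$, and $B\subset\R^\nu$ is a box. We allow $\nu=0$.

\subsection{One tick}

\begin{lemma}\label{Lem tick}
Let $e$ be a ramp of type $(m,b,\ell/\tau)$ and let $b\le a\le\bar q$. Let $H$ and $F$ be continuous, and assume that for all $p\in B$:
\begin{enumerate}
\item[(i)] $H(p,q)\geq F(p)+e(q)$ for $|q|\le\bar q$;
\item[(ii)] $H(p,q)=F(p)+e(q)$ for $m\le|q|\le a$;
\item[(iii)] $H(p,q)\le F(p)+e(a)$ for $|q|\le a$.
\end{enumerate}
If $Dw\in B$ a.e.\ and $\phi\in\cS(\ell;a,\bar q)$, then $S_\tau^H(w\oplus\phi)=S_\tau^Fw\oplus\tilde\phi$ with $\tilde\phi\in\cS(\ell;m,b)$. The function $\tilde\phi$ depends on $\phi$ only through the position and the height of its valleys.
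\end{lemma}

\begin{proof}
Assume that $\phi$ has a valley at $0$ with $\phi(0)=0$, and let $\tilde\phi=(\tau e)^*\circ d_\ell$. By (i), (S1), (S2) and Lemma \ref{Lem reset}, $S_\tau^H(w\oplus\phi)\le S_\tau^Fw\oplus\tilde\phi$.

For the opposite inequality, let $e^+(q)=\max_{p\in B}[H(p,q)-F(p)]$. Since $\phi\geq a\,d_\ell$,
$$
S_\tau^H(w\oplus\phi)\geq S^F_\tau w\oplus S_\tau^{e^+}(a\,d_\ell).
$$
Consider
$$
\Gamma(t,z)=\max_{m\le q\le a}\,[q\,d_\ell(z)-te(q)].
$$
We have $\Gamma(0,\cdot)=a\,d_\ell$, and $\Gamma(\tau,\cdot)=\tilde\phi$ by \eqref{conj}. It suffices to check that $\Gamma$ is a subsolution for $e^+$ when $0<t<\tau$.

Away from the ridges $\ell+2\ell\Z$, $\Gamma$ is locally a maximum of affine solutions, by (ii). Near a point on a ridge, $d_\ell(z)>t\ell/\tau\geq te'(q)$ for all $q$, so $\Gamma=a\,d_\ell-te(a)$ there. The superdifferential at that point is $\{-e(a)\}\times[-a,a]$, and the subsolution inequality is (iii).
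\end{proof}

\subsection{A sequence of ticks}
We now nest $J$ ticks, using Lemma \ref{Lem tick} and its mirror version alternately. The ticks are numbered as a countdown, from $J$ to $1$.

\begin{proposition}\label{Prop clock}
Let $J\geq2$ and $\ell,g,g',\tau>0$, with $40J^2g'\le g$. Set $E=\ell g/(4J^2\tau)$. There are an even function $h\in C^\infty(\R)$, an even smooth partition of unity $\chi_1,\dots,\chi_J$, and nonempty classes of profiles
$$
\cC_{J+1}=\cS(\ell;g,2g),\quad\cC_J,\ \dots,\ \cC_2\subset\cS(\ell;g',g),\quad\cC_1=\cS(\ell;5g',6g'),
$$
with the following properties.
\begin{enumerate}
\item[(a)] $\chi_1=1$ on $[-6g',6g']$, and $\chi_k=0$ outside $[-g,g]$ for $k<J$.
\item[(b)] $|h|\le5\ell g/\tau$ on $[-4g,4g]$. Moreover, $h=0$ for $|q|\le2g'$, $h\le0$ for $|q|\le3g'$, and $h\le-E$ for $3g'\le|q|\le6g'$.
\item[(c)] Assume that, on $B\times[-2g,2g]$,
$$
H(p,q)=F^0(p)+h(q)+\sum_{l=1}^J\chi_l(q)F_l(p)+R(p,q),
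$$
where all the functions are continuous, $|F_l|\le E/4$ for $l\ge1$, $|R|\le E/4$, and $R=0$ for $|q|\geq4g'$. If $Dw\in B$ a.e., $1\le k\le J$ and $\phi\in\cC_{k+1}$, then
$$
S^H_\tau(w\oplus\phi)=S_\tau^{F^0+F_k}w\oplus\tilde\phi,\qquad\tilde\phi\in\cC_k .
$$
\end{enumerate}
\end{proposition}

Note that $F^0$ is not required to be small.

\begin{proof}
\textit{Step 1: definitions.}
Let $\Delta=g/(4J^2)$ and $\epsilon=g'/\Delta\le1/10$. We use the variable $s=|q|/\Delta$, and we note that $E/\Delta=\ell/\tau$. Define
$$
m_1=5\epsilon,\qquad a_k=m_k+4k,\qquad m_{k+1}=a_k+1 .
$$
Then $a_J=5\epsilon+2J^2+3J-1\le4J^2$. For $k\le J$, let $\cC_k=\cS(\ell;m_k\Delta,(m_k+\epsilon)\Delta)$.

Choose a smooth partition of unity on $s\geq0$ such that $\chi_k=1$ on $[m_k,a_k]$, $\chi_1=1$ on $[0,a_1]$ and $\chi_J=1$ on $[m_J,\infty)$, and such that only $\chi_k$ and $\chi_{k+1}$ are nonzero on $[a_k,m_{k+1}]$. Let $e_k$ be a ramp of type $(m_k,m_k+\epsilon,1)$, and set
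$$
\eta_k(s)=(-1)^k\big(2k-e_k(s)\big).
$$
Let $\kappa$ be smooth and nondecreasing, with $\kappa=0$ on $[0,2\epsilon]$, $\kappa=1/2$ on $[3\epsilon,4\epsilon]$ and $\kappa=1$ on $[5\epsilon,\infty)$. Define
$$
h=E\,\kappa(s)\sum_{k=1}^J\chi_k(s)\eta_k(s).
$$
Property (a) is clear. Property (b) follows from $|\eta_k|\le2J+s$ and from the fact that $\eta_1=-2$ on $[0,5\epsilon]$ and $\eta_1\le-2+\epsilon$ on $[5\epsilon,6\epsilon]$.

\textit{Step 2: proof of (c).}
Let $k$ be odd, so that $\eta_k=e_k-2k$. We apply Lemma \ref{Lem tick} with
$$
F=F^0+F_k-2kE,\qquad e=Ee_k(s),\qquad a=a_k\Delta,
$$
and with $\bar q=(m_{k+1}+\epsilon)\Delta$ if $k<J$, or $\bar q=2g$ if $k=J$. Then $\cC_{k+1}\subset\cS(\ell;a,\bar q)$. We can write
$$
\frac{H-F^0-F_k}{E}=\sum_l\chi_l\rho_l,\qquad\rho_l:=\kappa\eta_l+\frac{F_l-F_k+R}{E}.
$$
Only the indices $l\le k+1$ occur for $|q|\le\bar q$. We estimate each $\rho_l$ on the set where $\chi_l\neq0$.
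\begin{itemize}
\item Let $l<k$. Then $s\le m_{l+1}\le m_k$, so $\eta_k=-2k$ and $|\eta_l|\le2l+1$. Thus $|\rho_l|\le2k-1/4$. Since $\eta_k(a_k)\geq2k-\epsilon$, we get $\eta_k\le\rho_l\le\eta_k(a_k)$.
\item Let $l=k$. Then $\rho_k=\eta_k$, except when $k=1$ and $s\le5\epsilon$. In that case $\rho_1=-2\kappa+R/E\in[-2,1/4]$, because $\kappa\le1/2$ wherever $R\ne0$. So again $\eta_1\le\rho_1\le\eta_1(a_1)$.
\item Let $l=k+1$. Then $a_k\le s\le m_{k+1}+\epsilon$ and $R=0$. Hence $\rho_l\geq2k+3/2-\epsilon\geq2k+1+\epsilon\geq\eta_k$.
\end{itemize}
Since $\eta_k$ is nondecreasing and $\chi_k=1$ on $[m_k,a_k]$, these estimates give (i), (ii) and (iii). The constant $2kE\tau$ is absorbed into $\tilde\phi$.

For even $k$, the same estimates hold for $-\rho_l$ and $-\eta_k$, and the exceptional case in the second item does not occur. We conclude with the mirror version of Lemma \ref{Lem tick}.
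\end{proof}

\section{The cascade}\label{Sec Cascade}

Fix an even function $\vartheta\in C^\infty(\R;[0,1])$ that equals $1$ on $[-3,3]$ and vanishes outside $(-4,4)$. For $r>0$, the function $r\,u(t/r,x/r)$ solves the same equation as $u$. It is therefore enough to obtain a solution that becomes constant at some finite time.

\subsection{Proof of Theorem \ref{Thm main}}
The evolution is divided into phases, indexed by $j$. In each phase one variable is the clock, one is the mixer, and the periods of the other $n-2$ are divided by $N$.

\textit{Step 1: parameters.}
For a large integer $K$, set
$$
N=2^K,\quad Q=(n-2)K,\quad J=4Q+5,\quad M=1000J^2,\quad\theta=N^{-1}M^{-3},\quad\gamma=N^{-2}M^{-3n}.
$$
Since $n>2\beta$ and $M=O(K^2)$, we can fix $K$ so that
\begin{equation}\label{choice K}
N^{n-2\beta}>2^nM^{3n(\beta-1)},\qquad\text{that is,}\qquad(2\theta)^n<\gamma^\beta .
\end{equation}

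Coordinates are numbered modulo $n$. In phase $j\geq0$, the clock has index $c_j=2j+1$ and the mixer has index $c_j+1$. Let $\ell_i^0=1$. Let $\ell_i^{j+1}=\ell_i^j$ for the clock and the mixer of phase $j$, and $\ell_i^{j+1}=\ell_i^j/N$ for the other variables. Define the slopes $g_i^j$ by
\begin{equation}\label{amplitudes}
\ell_i^jg_i^j=\begin{cases}\theta^j&\text{for the clock},\\ \theta^j/M&\text{for the mixer},\\ \theta^j/M^2&\text{otherwise}.\end{cases}
\end{equation}
Let $G_j=\prod_i[-g_i^j,g_i^j]$, $\tau_j=2^{-j}$ and $E_j=\theta^j/(4J^2\tau_j)$. By \eqref{amplitudes},
\begin{equation}\label{nested}
g_i^{j+1}\le\theta M^2Ng_i^j=g_i^j/M .
\end{equation}
In $n$ consecutive phases, each variable has an auxiliary role exactly twice. Therefore
\begin{equation}\label{selfsimilar}
\ell_i^{j+n}=N^{2-n}\ell_i^j,\qquad g_i^{j+n}=\gamma g_i^j .
\end{equation}

\textit{Step 2: the Hamiltonian.}
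Let $h_j$, $\chi_{j,k}$ and $\cC_{j,k}$ be given by Proposition \ref{Prop clock} with $(\ell,g,g',\tau)=(\ell^j_{c_j},g^j_{c_j},g^{j+1}_{c_j},\tau_j)$. The corresponding constant $E$ is $E_j$. We list $J-3$ smooth Hamiltonians in the variables $p_i$, $i\ne c_j$.
\begin{itemize}
\item $\tilde F_{j,J-2}=-e(p_i)$, where $i=c_j-2$ is the index of the previous clock and $e$ is a ramp of type $(g_i^j,2g_i^j,\ell_i^j)$.
\item $\tilde F_{j,J-3},\dots,\tilde F_{j,2}$ are the $4Q+1$ Hamiltonians of Proposition \ref{Prop refine} that lead from $(\ell_i^j,g_i^j)_{i\ne c_j}$ to $(\ell_i^{j+1},g_i^{j+1})_{i\ne c_j}$. Its hypotheses hold by \eqref{amplitudes} and \eqref{nested}.
\end{itemize}
Define
$$
F_{j,k}=\frac{\tilde F_{j,k}}{\tau_j}\prod_{i\ne c_j}\vartheta\Big(\frac{p_i}{g_i^j}\Big)\quad(2\le k\le J-2),\qquad
F_{j,1}=h_{j+1}(p_{c_{j+1}})\prod_{i\ne c_j}\vartheta\Big(\frac{p_i}{g_i^{j+1}}\Big).
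$$
Thus the last tick of each clock switches on the next clock. Finally, let
$$
H_j(p)=\sum_{k=1}^{J-2}\chi_{j,k}(p_{c_j})F_{j,k}(p),\qquad H=\sum_{j\geq0}H_j .
$$

By \eqref{amplitudes}, $|F_{j,k}|\le4\sum_{i\neq c_j}\ell_i^jg_i^j/\tau_j\le8\theta^j/(M\tau_j)$ for $k\geq2$. By Proposition \ref{Prop clock}(b), $|F_{j,1}|\le10\,\theta^{j+1}/\tau_j$. Since also $E_{j+1}\le E_j/2$, we obtain
\begin{equation}\label{small}
|F_{j,k}|\le E_j/4,\qquad\sum_{l>j}|H_l|\le E_j/4 .
\end{equation}

Each $H_j$ is smooth, is supported in $4G_j$, and vanishes near the origin. By \eqref{selfsimilar}, the choices above can be made for $j<n$ and then extended by rescaling, so that
$$
H_{j+n}(p)=(2\theta)^nH_j(p/\gamma).
$$
Hence $\|H_{j+n}\|_{C^\beta}\le(2\theta)^n\gamma^{-\beta}\|H_j\|_{C^\beta}$, and the series converges in $C^\beta$ by \eqref{choice K}. It is locally finite away from the origin. So $H$ has all the stated properties.

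\textit{Step 3: the form of $H$ during phase $j$.}
Let $j\geq2$. Let $B_j$ be the box defined by $|p_i|\le2g_i^j$ for $i\ne c_{j-1}$ and $|p_i|\le6g_i^j$ for $i=c_{j-1}$. Let $l\le j-1$. By \eqref{nested} and Proposition \ref{Prop clock}(a), on $B_j$ we have $\chi_{l,1}(p_{c_l})=1$, and all the cutoffs in $F_{l,1}$ equal $1$. Hence $H_l=h_{l+1}(p_{c_{l+1}})$ on $B_j$. For $l\le j-3$ this function vanishes on $B_j$, by \eqref{nested} and Proposition \ref{Prop clock}(b). Therefore, on $B_j$,
\begin{equation}\label{local form}
H=h_{j-1}(p_{c_{j-1}})+h_j(p_{c_j})+\sum_{k=1}^{J-2}\chi_{j,k}(p_{c_j})F_{j,k}+R_j,\qquad R_j=\sum_{l>j}H_l .
\end{equation}
The remainder $R_j$ is supported in $4G_{j+1}$. By \eqref{small}, this is the situation of Proposition \ref{Prop clock}(c), with $F^0=h_{j-1}(p_{c_{j-1}})$ and $F_{J-1}=F_J=0$.

\textit{Step 4: one phase.}
We say that a function has property $(P_j)$ if it equals $\sum_i\phi_i(x_i)$, where
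$$
\phi_{c_j}\in\cC_{j,J-1},\qquad\phi_{c_{j-1}}\in\cC_{j-1,1},\qquad\phi_i\in\cS(\ell_i^j;g_i^j,2g_i^j)\ \text{ for the other } i.
$$
Its gradient then lies in $B_j$. We claim that, for $j\ge2$, the flow of $H$ during the time $(J-2)\tau_j$ maps $(P_j)$ to $(P_{j+1})$.

By \eqref{local form} and Proposition \ref{Prop clock}(c), the clock performs the ticks $k=J-2,\dots,1$, each of duration $\tau_j$. At the end of tick $k$ its profile lies in $\cC_{j,k}$, and the function of the other variables has been transformed by $S_{\tau_j}^{F^0+F_{j,k}}$. We follow these transformations.

\emph{Tick $J-2$.} Write $i=c_{j-1}$, $g=g_i^j$ and $\ell=\ell_i^j=\ell_i^{j-1}$, so that $\phi_i\in\cS(\ell;5g,6g)$. On $B_j$, the Hamiltonian $F^0+F_{j,J-2}$ depends only on $q=p_i$ and equals
$$
f(q)=h_{j-1}(q)-\vartheta(q/g)\,e(q)/\tau_j .
$$
By Proposition \ref{Prop clock}(b), $f=-e/\tau_j$ for $|q|\le2g$, and $f\le-e/\tau_j$ for $|q|\le3g$. For $3g\le|q|\le6g$,
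$$
f\le-E_{j-1}\le-6\ell g/\tau_j\le-e/\tau_j ,
$$
because $\ell g\le\theta^j/M$. The mirror version of Lemma \ref{Lem tick}, with $a=b=2g$ and $\bar q=6g$, replaces $\phi_i$ by an element of $\cS(\ell;g,2g)$. The other profiles do not change. From now on the gradient lies in $2G_j$, where $F^0=0$ and $F_{j,k}=\tilde F_{j,k}/\tau_j$ for $k\geq2$.

\emph{Ticks $J-3,\dots,2$.} These perform the steps of Proposition \ref{Prop refine}. After them, the function of the variables $x_i$, $i\ne c_j$, is a sum of profiles in $\cS(\ell_i^{j+1};g_i^{j+1},2g_i^{j+1})$. In particular, the profile with index $c_{j+1}$ lies in $\cC_{j+1,J+1}$.

\emph{Tick $1$.} On the current range of the gradient, $F^0+F_{j,1}=h_{j+1}(p_{c_{j+1}})$. This Hamiltonian acts on one profile only, during the time $\tau_j=2\tau_{j+1}$. Two applications of Proposition \ref{Prop clock}(c), with $\nu=0$ and with $F^0$, $F_l$ and $R$ all zero, bring that profile to $\cC_{j+1,J-1}$. At the same moment the profile with index $c_j$ reaches $\cC_{j,1}$. This is $(P_{j+1})$, and the claim is proved.

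\textit{Step 5: conclusion.}
Let $u_0$ have property $(P_2)$, with each profile a multiple of the corresponding function $d_\ell$. It is periodic and piecewise affine. The solution has property $(P_j)$ at the time $T_j=(J-2)\sum_{2\le l<j}\tau_l$. These times increase to a finite limit $T_\infty$. For $t\geq T_j$ the gradient lies in $B_j$, and these boxes shrink to $\{0\}$. Thus $u(T_\infty,\cdot)$ is constant, and we subtract this constant from $u_0$. Since $u(T_j,\cdot)$ is never constant, neither is $u(t,\cdot)$ for any $t<T_\infty$.

Finally, the derivative of a profile in $\cS(\ell;g,2g)$ has total variation at least $g/\ell$ per unit length. By \eqref{selfsimilar}, $g_i^j/\ell_i^j$ is multiplied by $N^{n-4}M^{-3n}$ every $n$ phases. If $\beta\geq2$, this factor exceeds $2^n$ by \eqref{choice K}. This proves the last assertion. \qed

\subsection{Proof of Theorem \ref{Thm time}}
Let $N=2^K$, $Q=(n-1)K$, $M=1000Q$ and $\theta=N^{-1}M^{-2}$. In phase $j\ge0$, the mixer has index $j$ modulo $n$. Its half-period is kept, and the others are divided by $N$. Define $g_i^j$ by $\ell_i^jg_i^j=\theta^j$ for the mixer and $\ell_i^jg_i^j=\theta^j/M$ otherwise. Then $g_i^{j+1}\le g_i^j/M$, and $g_i^{j+n}=\gamma g_i^j$ with $\gamma=N^{-1}M^{-2n}$.

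Proposition \ref{Prop refine} gives $4Q+1$ Hamiltonians $F$ that lead from phase $j$ to phase $j+1$. We run each of them on its own time interval $[t_0,t_0+2^{-j}]$, in the form
$$
2^j\zeta\big(2^j(t-t_0)\big)\,F(p)\prod_i\vartheta(p_i/g_i^j),
$$
where $\zeta\in C_c^\infty(0,1)$ is nonnegative with integral $1$. This produces the same unit-time flow on data with gradient in $2G_j$. The total duration is finite and the slopes tend to zero, so the solution becomes constant.

As before, we choose the Hamiltonians of phase $j+n$ as rescalings of those of phase $j$. Since $\gamma^{-1}\geq2^n$, their $C^\beta$ norms in $(t,p)$ are multiplied by at most $(2\theta)^n\gamma^{-\beta}$. This factor is less than $1$ when $N^{n-\beta}>2^nM^{2n(\beta-1)}$, which holds for large $K$. The sum of all the pieces is therefore of class $C^\beta$. \qed

\subsection{Proofs of Corollaries \ref{Cor structure} and \ref{Cor perturbation}}

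\begin{proof}[Proof of Corollary \ref{Cor structure}]
By scaling, it suffices to take $T=T_\infty$. The set $I_T(0)$ is invariant under translations and contains the nonconstant function $u_0$. This gives (1).

A smallest element would be translation invariant, hence constant, hence zero. So we would have $u_0\geq0$. Now $H(p)\le C|p|^{1+\alpha}$ for some $\alpha>0$. By (S1) and (S4), there is $c>0$ such that
$$
S_T^Hu_0(x)\geq\min_y\big[u_0(y)+c|x-y|^{1+1/\alpha}\big].
$$
The right-hand side is positive wherever $u_0(x)>0$. This contradiction proves (2).

The first tick of the solution has the odd index $J-2$. By Lemma \ref{Lem tick}, its outcome depends on the profile of the clock only through the valleys. We may therefore take for this profile either of two different multiples of $d_\ell$ in $\cC_{2,J-1}$. We obtain two periodic elements of $I_T(0)$ with different means. The set $I_T(0)$ is closed under uniform convergence. If it were convex, averaging over translations would show that it contains two different constants, which is impossible. This proves (3).
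\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor perturbation}]
Take $H$ and $u$ from Theorem \ref{Thm main} with $\beta=2$. After rescaling, we may assume that $H$ is supported in the unit ball and that $|D_xu|\le1$. Let $\psi$ be smooth, equal to $1$ for $|p|\le1$ and to $0$ for $|p|\geq2$. Set
$$
\tilde H(p)=H_0(p)+\psi(p/r)\big[H_0(0)+DH_0(0)\cdot p-H_0(p)\big]+r^2H(p/r).
$$
Then $\tilde H=H_0$ for $|p|\geq2r$, and $\|\tilde H-H_0\|_{C^1}=O(r)$. The function $r\,u(rt,x-tDH_0(0))-tH_0(0)$ has spatial gradient of norm at most $r$ and solves the equation with Hamiltonian $\tilde H$. It becomes constant in space at a finite time. We take $r$ small, rescale to reach any given $T$, and subtract a constant.
\end{proof}

\section{Solutions with $BV$ gradient}\label{Sec BV}

\begin{proof}[Proof of Theorem \ref{Thm BV}]
After a linear change of variables and the addition of a multiple of $t-T$, we may assume that $H(0)=0$ and $H_p(0)=0$. Then $|H_p(p)|\le C|p|$ on the range of $v:=D_xu$. Extended by zero for $t>T$, $u$ is still a viscosity solution, and $v\in BV((0,T+1)\times\Omega)$ for every ball $\Omega$. Moreover, $\partial_tv=-D_x[H(v)]$ in the sense of distributions.

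\textit{Step 1: an inequality between measures.}
Let $v^+$ be the approximate limit of $v$ where it exists. At a jump point whose normal $(\nu_t,\nu_x)$ has $\nu_t\neq0$, orient the normal so that $\nu_t>0$, and let $v^+$ be the trace on the later side. Set $v^+=0$ elsewhere. We claim that
\begin{equation}\label{measure ineq}
|\partial_tv|\le C\,|v^+|\,|D_xv| .
\end{equation}
For the diffuse parts, this follows from the chain rule \cite[Theorem 3.96]{AFP}.

Jump points with $\nu_t=0$ do not contribute to $\partial_tv$. At any other jump point, the blow-up of $u$ is a viscosity solution made of two affine pieces, with space-time gradients $(-H(v^\pm),v^\pm)$. Since it is continuous, these gradients differ by $\lambda(\nu_t,\nu_x)$ for some $\lambda\ne0$. For $0\le\alpha\le1$, the vector $(-H(v^+),v^+)-\alpha\lambda(\nu_t,\nu_x)$ is a subgradient on the interface if $\lambda>0$, and a supergradient if $\lambda<0$. In both cases the viscosity inequality gives, for $\alpha>0$,
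$$
\frac{H(v^+-\alpha\lambda\nu_x)-H(v^+)}{\alpha\lambda}\geq\nu_t .
$$
Letting $\alpha\to0$, we get $\nu_t\le|H_p(v^+)|\,|\nu_x|$. This is \eqref{measure ineq} for the jump parts.

\textit{Step 2: Gronwall's argument on vertical lines.}
For a.e.\ $x\in\Omega$, the function $v_x=v(\cdot,x)$ has bounded variation and $v^+(t,x)=v_x(t+)$ for all $t$. Moreover, $|\partial_tv|$ is the integral in $x$ of the measures $|v_x'|$; see \cite[Section 3.11]{AFP}. Decompose $|D_xv|$ as the integral in $x$ of finite measures $\mu_x$, plus a measure carried by the vertical lines over a Lebesgue null set. Then \eqref{measure ineq} shows that, for a.e.\ $x$, the right-continuous function $f(t)=|v_x(t+)|$ satisfies
$$
f(t)\le C\int_{(t,T]}f\,d\mu_x,\qquad f=0\ \text{ on }[T,T+1).
$$
Suppose that $t_0=\sup\{t\,;\,f(t)\neq0\}>0$. Then $f=0$ on $[t_0,T]$. Choose $t_1<t_0$ with $C\mu_x((t_1,t_0))\le1/2$. The supremum of $f$ on $(t_1,t_0)$ is at most half of itself, so it is zero. This contradicts the definition of $t_0$. Hence $v=0$ a.e., and the equation gives $u\equiv0$.
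\end{proof}

\section{Conclusions and perspectives}\label{Sec Conclusions}

For convex Hamiltonians, the inverse problem is governed by the singularities of the target. Theorem \ref{Thm main} shows that this principle does not extend to nonconvex ones. A target without any singularity can hide a solution with infinitely many generations of shocks, and it need not determine the initial datum at a single point. By Theorem \ref{Thm BV}, for $C^2$ Hamiltonians and the zero target this can only happen outside the class of $BV$ gradients.

The exponent $n/2$ comes from a simple count. In each phase the amplitude of every variable is divided by about $N$. The clock and the mixer pay for this with their slopes, and the other $n-2$ variables pay with their periods. After $n$ phases, the amplitude has been divided by about $N^n$ and the gradient only by about $N^2$. We do not claim that this exponent is optimal.

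Our construction leaves three questions open.
\begin{enumerate}
\item Can extinction occur for an autonomous $C^2$ Hamiltonian in dimension $n\le4$? In dimensions three and four, Theorem \ref{Thm main} only gives $C^{1,\alpha}$ examples.
\item Can it occur for a $C^\infty$ Hamiltonian in some fixed dimension? The first case to consider is an indefinite quadratic form.
\item Is there a similar phenomenon for entropy solutions of multidimensional scalar conservation laws? Their total variation does not increase, so an analogue of our cascade would have to start from data of unbounded variation.
\end{enumerate}

\end{document}
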